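\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}

\title{Stronger Lower Bounds on Two-Tree Covers of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every planar graph can be covered by three trees with constant distortion, whereas a single tree may need distortion $\Omega(n)$. For two trees the optimal distortion is unknown. The best previous bounds are $\Omega(n^{1/5})$ and $O(\sqrt{n\log n})$.

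We raise the lower bound to $\Omega(n^{1/4}/\sqrt{\log n})$. It holds for edge-weighted planar graphs of maximum degree three, and for trees with Steiner vertices. For planar graphs with one additional edge we prove a lower bound of $\Omega(\sqrt{n/\log n})$, which is optimal up to a logarithmic factor.

Both proofs use winding labels on a grid whose two ends are attached to the same vertex. In the planar case, this grid forces a tree that fails on a ball to fail on a larger ball too. Iterating, we reach a ball on which both trees fail.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X,d)$ be a finite metric space. An \emph{$(\alpha,k)$-tree cover} of $X$ consists of trees $T_1,\ldots,T_k$ with positive edge weights, each containing $X$ among its vertices, such that all $x,y\in X$ satisfy
\begin{itemize}
    \item $d_{T_i}(x,y)\ge d(x,y)$ for every $i$ (each tree is \emph{dominating}); and
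    \item $d_{T_i}(x,y)\le\alpha\cdot d(x,y)$ for at least one $i$.
\end{itemize}
We call $\alpha$ the \emph{distortion}. Tree vertices outside $X$ are \emph{Steiner vertices}; allowing them only makes lower bounds stronger. A tree cover of a connected edge-weighted graph is a tree cover of its shortest-path metric.

For $n$-vertex planar graphs, the order of the optimal distortion is known for every fixed number of trees except two. With one tree it is $\Theta(n)$, and the cycle is a hard instance~\cite{RR98}. With three or more trees it is constant, by a recent theorem of Le, Pham, Than, and Tran~\cite{LPTT26}. The same authors showed that two trees are not enough for constant distortion, with a lower bound of $\Omega(n^{1/5})$. On the other side, the best upper bound we know of is $O(\sqrt{n\log n})$. It is due to Bartal, Fandina, and Neiman~\cite{BFN22} and holds for all metrics.

For general metrics, Chen, Tan, and Xu~\cite{CTX26} nearly matched this upper bound with grids on the torus and on the projective plane. Their argument depends on the topology of these surfaces, and the planar grid does have a two-tree cover of constant distortion~\cite{BKT25,CTX26,LMSZ25}. This leaves the following question.
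\begin{center}
\emph{How much does planarity help when only two trees are available?}
\end{center}

\subsection{Our Results}

Our main result improves the exponent of the planar lower bound from $1/5$ to $1/4$.

\begin{theorem}
\label{thm:planar}
For every sufficiently large $n$, there is an $n$-vertex edge-weighted planar graph of maximum degree three on which every cover by two trees has distortion $\Omega\big(n^{1/4}/\sqrt{\log n}\big)$.
\end{theorem}

This does not close the gap for planar graphs: the optimal exponent is now known to lie between $1/4$ and $1/2$. Our second result determines the exponent as soon as a single edge is allowed to violate planarity.

\begin{theorem}
\label{thm:one-edge}
For every sufficiently large $n$, there is an $n$-vertex edge-weighted graph that becomes planar when one edge is deleted, and on which every cover by two trees has distortion $\Omega\big(\sqrt{n/\log n}\big)$.
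\end{theorem}

Together with~\cite{BFN22}, this shows that the optimal two-tree distortion is $\widetilde\Theta(\sqrt n)$ for these graphs. The same therefore holds for apex graphs and for $K_6$-minor-free graphs.

\subsection{Related Work}

\paragraph{General metrics.}
For a fixed number $k$ of trees, the first polynomial lower bound was $\Omega_k(n^{1/2^{k-1}})$~\cite{CTX26}. Chen, Huang, Tan, and Xu~\cite{CHTX26} proved a lower bound of $\Omega_k(n^{1/(k-1)^2})$ for $k\ge3$, and Petruschka, Petruschka, and Tzalik~\cite{PPT26} proved an upper bound of $n^{O(1/k^2)}\log n$. Both lower bounds label each point by the winding of its root path in a tree, modulo $2$ in~\cite{CTX26} and modulo a prime in~\cite{CHTX26}. We use an integer-valued version of these labels.

\paragraph{Structured metrics.}
Planar graphs have covers of distortion $1+\varepsilon$ whose size depends only on $\varepsilon$~\cite{CCLMST23}. The three-tree theorem of~\cite{LPTT26} holds for all graphs that exclude a fixed minor. For point sets in the Euclidean plane, two trees give constant distortion~\cite{BKT25,LMSZ25}. The fact that planar graphs behave differently from the Euclidean plane is due to~\cite{LPTT26}. Our contribution is the stronger bound, and our proof does not rely on theirs.

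\subsection{Organization}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} collects basic facts about dominating trees. Section~\ref{sec:loops} introduces the gadget used in both theorems. We prove Theorem~\ref{thm:planar} in Section~\ref{sec:planar} and Theorem~\ref{thm:one-edge} in Section~\ref{sec:one-edge}.

\section{Technical Overview}
\label{sec:overview}

This section is informal and ignores constant factors. We fix $\alpha$ and look for a small graph with no $(\alpha,2)$-tree cover. Say that a tree is \emph{torn} on a set if it stretches the diameter of that set by much more than $\alpha$. The two trees of a cover are never torn on the same set.

\subsection{The Torus Argument of \cite{CTX26}}

Consider a toroidal grid whose side is a large multiple of $\alpha$. The first tree must cut every vertical cycle, so it is torn on a chain of grid cells running horizontally around the torus. The second tree is torn on a vertical chain for the same reason. The two chains meet, which is a contradiction. In a planar grid, the places where the two trees are torn can avoid each other.

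\subsection{Loops at a Pole: One Extra Edge Gives Exponent $1/2$}

Take a grid and join every vertex of its first and last rows to one new vertex $v$, the \emph{pole}. We call the result a \emph{loop}. Each column now lies on a long cycle through $v$. Suppose that $T_1$ is not torn near $v$. It must then cut all these cycles away from $v$, so it is torn on a chain of cells that crosses every column. Consequently, $T_2$ follows this chain in short steps.

If the rows are closed into cycles, the chain is closed as well, and no tree can follow it. So both trees would have to be torn near $v$, which is impossible. Splitting $v$ in two shows that the graph is a sphere with one extra edge between its poles.

The loop must be $\alpha$ times longer than the neighborhood of $v$ that we examine. To keep it small, we let the mesh grow with the distance from $v$: cells at distance $\delta$ have size $\delta/\alpha$. Then $\alpha\log\alpha$ rows and $\alpha$ columns suffice, giving Theorem~\ref{thm:one-edge}.

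\subsection{Promoting Tears: The Planar Exponent $1/4$}

If the rows are paths, the loop is planar. Now $T_2$ is able to follow the chain, but doing so takes a long path. With $\alpha^2\log\alpha$ columns, this path is so long compared with its distance from $v$ that $T_2$ is torn on a larger ball around $v$. The loop therefore \emph{promotes} tears:
\[
T_2\text{ torn on }B(v,\sigma)
\ \Longrightarrow\
T_1\text{ not torn on }B(v,\sigma)
\ \Longrightarrow\
T_2\text{ torn on }B(v,\sigma'),\quad \sigma'\ge2\sigma.
\]
The same tree appears at both ends of this implication, so it can be iterated.

To start the iteration, we take a cycle of length about $\alpha$ and attach a loop at each vertex. Each tree is torn at some vertex of the cycle, and the loop there promotes the tear until the ball contains the whole cycle.

At this point the two trees may be torn at different radii. We finish with a loop that is $\alpha$ times wider, and which produces tears strong enough to be visible at the scale of the entire graph. Since both tears already concern balls containing the cycle, one copy of this loop is enough. Each of the two stages uses $\alpha^4\log^2\alpha$ vertices. Table~\ref{tab:comparison} compares the constructions.

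\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
 & \cite{CTX26} & Theorem~\ref{thm:one-edge} & Theorem~\ref{thm:planar}\\
\midrule
Graph class & toroidal & planar plus one edge & planar\\
Hard instance & torus grid & one closed loop & cycle with open loops\\
Obstruction & two crossing chains & a closed chain & promotion of tears\\
Vertices & $\alpha^2$ & $\alpha^2\log\alpha$ & $\alpha^4\log^2\alpha$\\
Distortion & $\Omega(\sqrt n)$ & $\Omega(\sqrt{n/\log n})$ & $\Omega(n^{1/4}/\sqrt{\log n})$\\
\bottomrule
\end{tabular}
\caption{Three obstructions to covers by two trees.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

We write $B(v,\sigma):=\{x\in X:d(v,x)\le\sigma\}$. Balls are always taken in the metric $d$. For $S\subseteq X$, the diameters of $S$ under $d$ and under $d_T$ are denoted by $\diam S$ and $\diam_TS$.

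\subsection{Tears}

The following lemma is a metric form of the folklore fact that a graph or its complement has diameter at most three.

\begin{lemma}
\label{lem:dichotomy}
Let $T_1,T_2$ be an $(\alpha,2)$-tree cover, and let $S\subseteq X$ satisfy $\diam S\le\Delta$. If $\diam_{T_1}S>2\alpha\Delta$, then $\diam_{T_2}S\le3\alpha\Delta$.
\end{lemma}

\begin{proof}
Choose $x,y\in S$ with $d_{T_1}(x,y)>2\alpha\Delta$. Then $d_{T_2}(x,y)\le\alpha\Delta$. Every $z\in S$ is at $T_1$-distance more than $\alpha\Delta$ from one of $x,y$, and hence at $T_2$-distance at most $\alpha\Delta$ from that point. The triangle inequality in $T_2$ gives the claim.
\end{proof}

\begin{definition}[Tear]
A tree $T$ is \emph{$\kappa$-torn at $(v,\sigma)$} if $\diam_TB(v,\sigma)>\kappa\sigma$. It is \emph{torn} at $(v,\sigma)$ if it is $6\alpha$-torn there.
\end{definition}

Applying Lemma~\ref{lem:dichotomy} with $\Delta=2\sigma$ gives the following.

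\begin{corollary}
\label{cor:not-both}
The two trees of an $(\alpha,2)$-tree cover are not both torn at the same pair $(v,\sigma)$.
\end{corollary}

\subsection{Lifting along a Tree}

We give the circle $\R/L\Z$ its arc-length metric. The next lemma adapts the lifted root paths of~\cite{CTX26,CHTX26} to circle-valued maps and to trees with Steiner vertices.

\begin{lemma}
\label{lem:lift}
Let $T$ be a dominating tree for $X$, and let $\pi:X\to\R/L\Z$ be $1$-Lipschitz. There is a function $h:X\to\R$ with $h\equiv\pi\pmod L$ such that, for all $x,y\in X$,
\[
d_T(x,y)<L/4\quad\Longrightarrow\quad|h(x)-h(y)|\le d(x,y).
\]
\end{lemma}

\begin{proof}
For each vertex $z$ of $T$, let $t(z)$ be a point of $X$ nearest to $z$ in $T$. In particular, $t(x)=x$ for $x\in X$. Root $T$ and, working away from the root, choose real numbers $h(z)\equiv\pi(t(z))\pmod L$ so that adjacent vertices receive values differing by at most $L/2$.

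Suppose that $\lambda:=d_T(x,y)<L/4$. Every vertex $z$ on the $x$--$y$ path satisfies
\[
d(x,t(z))\le d_T(x,z)+d_T(z,t(z))\le d_T(x,z)+d_T(z,y)=\lambda.
\]
So $\pi(t(z))$ has a unique representative $g(z)$ in $[h(x)-\lambda,h(x)+\lambda]$. Across an edge of the path, $g$ changes by less than $L/2$ and $h$ by at most $L/2$. The difference $h-g$ is a multiple of $L$ and vanishes at $x$, so it vanishes on the whole path.

Thus $|h(x)-h(y)|\le\lambda<L/2$. It follows that $|h(x)-h(y)|$ equals the distance between $\pi(x)$ and $\pi(y)$, which is at most $d(x,y)$.
\end{proof}

\subsection{Splitting and Padding}

To \emph{split} a vertex is to replace it by a path and to distribute its incident edges among the vertices of that path.

\begin{lemma}
\label{lem:split}
Suppose that $G$ has no $(\alpha,2)$-tree cover. Obtain $G'$ by splitting some vertices, with the total weight of the new edges at most the minimum edge weight of $G$, and then attaching a pendant path of any length. Then $G'$ has no $(\alpha/2,2)$-tree cover.
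\end{lemma}

\begin{proof}
Identify each vertex of $G$ with one of its copies in $G'$. A shortest path in $G$ gives a path in $G'$ that uses each new edge at most once, so $d_G\le d_{G'}\le2d_G$ on $V(G)$. An $(\alpha/2,2)$-tree cover of $G'$ would therefore be an $(\alpha,2)$-tree cover of $G$, with the remaining vertices regarded as Steiner vertices.
\end{proof}

\section{Loops and Forced Chains}
\label{sec:loops}

For the rest of the paper, $\alpha\ge2$ is an integer and $q:=48\alpha$. In this section we define loops, and show that if one tree is not torn at the pole, then the other tree must cross the loop in short steps.

\subsection{Construction of the Loops}

\begin{definition}[Loop]
\label{def:loop}
Let $R\ge1$, and let $W\ge3$ be an integer. Let $H$ be the least integer such that $\rho:=(1+1/q)^H$ exceeds $12\alpha R$, and put
\[
\delta_j:=(1+1/q)^{H-|j|}\qquad(-H\le j\le H).
\]
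The \emph{open loop} of \emph{reach} $R$ and \emph{width} $W$ consists of a \emph{pole} $v$ and \emph{grid vertices} $(i,j)$, with \emph{column} $i\in\{0,\ldots,W\}$ and \emph{row} $j\in\{-H,\ldots,H\}$. It has
\begin{itemize}
    \item horizontal edges from $(i,j)$ to $(i+1,j)$, of weight $\delta_j/q$;
    \item vertical edges from $(i,j)$ to $(i,j+1)$, of weight $|\delta_{j+1}-\delta_j|$; and
    \item edges of weight $1$ from $v$ to every vertex in rows $-H$ and $H$.
\end{itemize}
The \emph{closed loop} is defined in the same way, with columns $i\in\Z/W\Z$. The \emph{depth} of $x=(i,j)$ is $\delta(x):=\delta_j$. A \emph{cell} is the set of four corners of a grid square.
\end{definition}

Depths range from $1$ to $\rho$, and
\begin{equation}
\label{eq:rho}
12\alpha R<\rho\le24\alpha R,\qquad H=O(\alpha\log(\alpha R)).
\end{equation}
An open loop is planar, because rows $-H$ and $H$ lie on the outer face of the rectangular grid. In a closed loop, differences between columns are measured cyclically.

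In what follows, $G$ is a connected graph that contains a loop \emph{attached at its pole}. This means that grid vertices have no edges other than those of the loop.

\begin{lemma}
\label{lem:geometry}
Let $x,y$ be grid vertices of the loop.
\begin{enumerate}
    \item We have $d(v,x)=\delta(x)$.
    \item Every cell containing $x$ has diameter at most $2\delta(x)/q$.
    \item If $d(x,y)\le\delta(x)/2$, then the columns of $x$ and $y$ differ by at most $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\delta$ by zero outside the grid. It changes across each edge by at most the weight of that edge, so it is $1$-Lipschitz. Hence $d(v,x)\ge\delta(x)$, and following the column of $x$ attains equality.

Let $\delta$ be the smaller of the two depths in a cell. Both vertical edges of the cell and one of its horizontal edges have weight $\delta/q$. The other horizontal edge has weight at most $2\delta/q$. This proves the second claim.

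For the third, every vertex on a shortest $x$--$y$ path has depth at least $\delta(x)/2$. The path therefore stays in the grid, and each of its horizontal edges has weight at least $\delta(x)/(2q)$. So it has at most $q$ horizontal edges.
\end{proof}

\subsection{Winding Labels Force a Chain}

\begin{lemma}
\label{lem:chain}
Let $T_1,T_2$ be an $(\alpha,2)$-tree cover of $G$, and let $1\le\sigma\le R$. Suppose that $T_1$ is not torn at $(v,\sigma)$. Then there are grid vertices $x_0,\ldots,x_N$, all of depth greater than $\sigma/2$, such that consecutive ones lie in a common cell and
\begin{equation}
\label{eq:steps}
d_{T_2}(x_{k-1},x_k)\le\delta(x_k)/8\qquad(1\le k\le N).
\end{equation}
If the loop is open, $x_0$ is in column $0$ and $x_N$ is in column $W$. If it is closed, $x_N=x_0$ and the columns of the sequence wind once around $\Z/W\Z$.
\end{lemma}

\begin{proof}
\emph{(i) The labels.} For a grid vertex $x=(i,j)$, define
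\[
p(x):=\begin{cases}\delta_j,&j\le0,\\ 2\rho-\delta_j,&j\ge0,\end{cases}
\]
and set $p:=0$ on all other vertices of $G$. Checking each edge shows that $p$ induces a $1$-Lipschitz map to $\R/2\rho\Z$. Let $h$ be its lift along $T_1$ from Lemma~\ref{lem:lift}, shifted by a multiple of $2\rho$ so that $h(v)=0$. The \emph{winding label} of $x$ is the integer
\[
\ell(x):=\frac{p(x)-h(x)}{2\rho}.
\]

\smallskip\noindent\emph{(ii) Two rows with different labels.} Let $J$ be the least nonnegative index with $\delta_J\le\sigma$. Since $1\le\sigma<\rho$, we have $1\le J\le H$ and $\delta_J>\sigma/2$. We restrict attention to rows $-J,\ldots,J$, all of which have depth greater than $\sigma/2$.

A vertex $x$ in row $-J$ or row $J$ lies in $B(v,\sigma)$. Since $T_1$ is not torn there, \eqref{eq:rho} gives $d_{T_1}(v,x)\le6\alpha\sigma<\rho/2$. By Lemma~\ref{lem:lift}, $|h(x)|\le\delta_J<\rho$. As $h\equiv p\pmod{2\rho}$, we get $h=\delta_J$ on row $-J$ and $h=-\delta_J$ on row $J$. Hence $\ell=0$ on row $-J$ and $\ell=1$ on row $J$.

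\smallskip\noindent\emph{(iii) Cells with two labels are small in $T_2$.} Suppose that two corners $y,y'$ of a cell satisfy $d_{T_1}(y,y')<\rho/2$. Then $|h(y)-h(y')|\le2\rho/q$ by Lemmas~\ref{lem:lift} and~\ref{lem:geometry}, while $|p(y)-p(y')|\le\rho/q$. Their labels differ by less than one and so are equal.

Consequently, a cell $S$ on which $\ell$ is not constant has $\diam_{T_1}S\ge\rho/2$. Take any $x\in S$ and put $\Delta:=2\delta(x)/q$. Then $\diam S\le\Delta$ and $2\alpha\Delta\le\rho/12$, so Lemma~\ref{lem:dichotomy} yields
\begin{equation}
\label{eq:cell}
\diam_{T_2}S\le3\alpha\Delta=\delta(x)/8.
\end{equation}

\smallskip\noindent\emph{(iv) The chain.} Within rows $-J,\ldots,J$, the grid edges whose endpoints have different labels separate row $-J$ from row $J$. By planar duality, there is a simple curve through the grid squares that separates these two rows and crosses only such edges. In an open loop, it starts on an edge of column $0$ and ends on an edge of column $W$. In a closed loop, it goes once around the cylinder.

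Choose an endpoint of each crossed edge, in order, returning to the first choice in the closed case. Consecutive choices lie in a cell on which $\ell$ is not constant, so \eqref{eq:cell} gives \eqref{eq:steps}.
\end{proof}

When using such a chain, we regard $T_2$ as a continuous tree whose edges are intervals. A chain vertex $x$ \emph{witnesses} a point $z$ of this tree if $d_{T_2}(x,z)\le\delta(x)/8$. By \eqref{eq:steps}, $x_k$ witnesses every point on the tree path from $x_{k-1}$ to $x_k$.

\section{The Lower Bound for Planar Graphs}
\label{sec:planar}

This section proves the following statement, from which Theorem~\ref{thm:planar} follows.

\begin{proposition}
\label{prop:planar}
There is a planar graph on $O(\alpha^4\log^2\alpha)$ vertices that has no $(\alpha,2)$-tree cover.
\end{proposition}

Section~\ref{sec:promotion} shows that wide open loops promote tears. Section~\ref{sec:instance} assembles the graph, and Section~\ref{sec:analysis} shows that both trees of a cover would be torn on all of it.

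\subsection{Promotion of Tears}
\label{sec:promotion}

For $R\ge1$ and $\kappa\ge6\alpha$, let $\mathcal L(R,\kappa)$ be the open loop of reach $R$ and width
\[
W:=\big\lceil100\,q\kappa\ln(10\kappa\rho)\big\rceil.
\]

\begin{lemma}
\label{lem:promotion}
Let $G$ contain $\mathcal L(R,\kappa)$ attached at its pole $v$, and let $T$ be either tree of an $(\alpha,2)$-tree cover of $G$. If $T$ is torn at $(v,\sigma)$ with $1\le\sigma\le R$, then $T$ is $\kappa$-torn at $(v,\sigma')$ for some $\sigma'\in[2\sigma,\rho]$.
\end{lemma}

\begin{proof}
Name the trees so that $T=T_2$. By Corollary~\ref{cor:not-both}, $T_1$ is not torn at $(v,\sigma)$, so Lemma~\ref{lem:chain} gives a chain $x_0,\ldots,x_N$. Suppose that the conclusion fails. We will show that the chain cannot get from column $0$ to column $W$.

For a chain vertex $x$, the radius $\max\{\delta(x),2\sigma\}$ lies in $[2\sigma,\rho]$. It is also at most $4\delta(x)$, because $\delta(x)>\sigma/2$. The ball of this radius around $v$ contains $x$, so our assumption gives $d_T(v,x)\le4\kappa\delta(x)$. Domination gives $d_T(v,x)\ge\delta(x)$. Write $u(z):=d_T(v,z)$. Whenever $x$ witnesses $z$, we therefore have
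\begin{equation}
\label{eq:height}
\frac12\le\frac78\,\delta(x)\le u(z)\le5\kappa\,\delta(x)\le5\kappa\rho.
\end{equation}

Let $P$ be the path from $x_0$ to $x_N$ in $T$. It is contained in the union of the tree paths between consecutive chain vertices, so every point of $P$ has a witness. The point of $P$ nearest to $v$ divides $P$ into two segments, possibly trivial. On each of them, $u$ is an isometry onto a subinterval of $[1/2,5\kappa\rho]$.

Put $\eta:=1/(20\kappa)$. Subdivide each segment so that the values of $u$ at consecutive subdivision points have ratio at most $1+\eta$. Since $\ln(1+\eta)\ge\eta/2$, this produces points $x_0=z_0,z_1,\ldots,z_t=x_N$ with
\begin{equation}
\label{eq:count}
t\le2\big(40\kappa\ln(10\kappa\rho)+1\big)<100\,\kappa\ln(10\kappa\rho)
\end{equation}
and $d_T(z_{s-1},z_s)\le\eta\min\{u(z_{s-1}),u(z_s)\}$ for every $s$.

Choose a witness $w_s$ of each $z_s$, with $w_0=x_0$ and $w_t=x_N$. Fix $s$, and let $\delta$ be the larger of $\delta(w_{s-1})$ and $\delta(w_s)$. By domination and \eqref{eq:height},
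\[
d(w_{s-1},w_s)\le d_T(w_{s-1},w_s)\le\frac\delta8+\eta\cdot5\kappa\delta+\frac\delta8=\frac\delta2.
\]
By Lemma~\ref{lem:geometry}, the columns of $w_{s-1}$ and $w_s$ differ by at most $q$. Summing over $s$ gives $W\le tq$, which contradicts \eqref{eq:count} and the choice of $W$.
\end{proof}

\begin{corollary}
\label{cor:promotion}
Under the hypotheses of Lemma~\ref{lem:promotion}, $T$ is $\kappa$-torn at $(v,\sigma')$ for some $\sigma'$ with $R<\sigma'\le24\alpha R$.
\end{corollary}

\begin{proof}
Since $\kappa\ge6\alpha$, a tree that is $\kappa$-torn is also torn. We may therefore reapply Lemma~\ref{lem:promotion} as long as the radius is at most $R$. Each application at least doubles the radius, and the radius never exceeds $\rho\le24\alpha R$.
\end{proof}

\subsection{Construction of the Hard Instance}
\label{sec:instance}

Set $m:=25\alpha$ and $R_*:=48\alpha m$. The graph $G$ consists of
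\begin{itemize}
    \item a cycle $v_0,v_1,\ldots,v_{m-1}$ with edges of weight $1$;
    \item for every $i$, a \emph{small loop} $\mathcal L(m,12\alpha)$ with pole $v_i$; and
    \item one \emph{large loop} $\mathcal L(R_*,144\alpha^2)$ with pole $v_0$.
\end{itemize}
The grids of the loops are pairwise disjoint. Since $G$ is obtained by gluing planar graphs at single vertices, it is planar.

By \eqref{eq:rho}, every loop has $O(\alpha\log\alpha)$ rows. Each of the $m$ small loops has $O(\alpha^2\log\alpha)$ columns, and the large loop has $O(\alpha^3\log\alpha)$ columns. Hence $G$ has $O(\alpha^4\log^2\alpha)$ vertices.

Every vertex of the large loop is within distance $24\alpha R_*$ of $v_0$, and every other vertex is within distance $m+24\alpha m\le R_*$. Thus
\begin{equation}
\label{eq:whole}
V(G)=B(v_0,24\alpha R_*).
\end{equation}

\subsection{From a Tear on the Cycle to a Global Tear}
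\label{sec:analysis}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
Suppose that $G$ has an $(\alpha,2)$-tree cover, and let $T$ be either of its trees.

\smallskip\noindent\emph{(i) The cycle.} This step is the lower bound for cycles of Rabinovich and Raz~\cite{RR98}, which we derive from Lemma~\ref{lem:lift}. Map $v_i$, together with the loops attached to it, to $i\in\R/m\Z$. This map is $1$-Lipschitz; let $h$ be its lift along $T$. Suppose that $d_T(v_i,v_{i+1})<m/4$ for all $i$, with indices modulo $m$. Then each difference $h(v_{i+1})-h(v_i)$ is congruent to $1$ modulo $m$ and has absolute value at most $1$, so it equals $1$. This is impossible, since the differences sum to zero. Hence some $i$ has $d_T(v_i,v_{i+1})\ge m/4>6\alpha$, and $T$ is torn at $(v_i,1)$.

\smallskip\noindent\emph{(ii) A small loop.} Corollary~\ref{cor:promotion}, applied to the small loop at $v_i$, gives a radius $\sigma$ with $m<\sigma\le24\alpha m$ and $\diam_TB(v_i,\sigma)>12\alpha\sigma$. Since $d(v_0,v_i)\le m<\sigma$, this ball is contained in $B(v_0,2\sigma)$. So $T$ is torn at $(v_0,2\sigma)$, and $1\le2\sigma\le R_*$.

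\smallskip\noindent\emph{(iii) The large loop.} Corollary~\ref{cor:promotion}, applied to the large loop, gives a radius $\sigma'>R_*$ such that $T$ is $144\alpha^2$-torn at $(v_0,\sigma')$. Therefore
\[
\diam_TV(G)>144\alpha^2R_*=6\alpha\cdot24\alpha R_*.
\]
By \eqref{eq:whole}, $T$ is torn at $(v_0,24\alpha R_*)$.

\smallskip
This last pair does not depend on $T$. Both trees are torn there, contradicting Corollary~\ref{cor:not-both}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Fix a plane drawing of $G$. Split each vertex of degree $D\ge4$ into a path of $D$ vertices with sufficiently light edges, giving one incident edge to each new vertex in cyclic order. The result is planar and has maximum degree three. Since a planar graph has linearly many edges, the result has at most $C\alpha^4\log^2\alpha$ vertices for an absolute constant $C$.

Given $n$, take the largest integer $\alpha$ with $C\alpha^4\log^2\alpha\le n$, so that $\alpha=\Omega(n^{1/4}/\sqrt{\log n})$. Attach a pendant path at a vertex of degree two to reach exactly $n$ vertices. By Proposition~\ref{prop:planar} and Lemma~\ref{lem:split}, this graph has no $(\alpha/2,2)$-tree cover.
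\end{proof}

\section{The Lower Bound with One Extra Edge}
\label{sec:one-edge}

In a closed loop, the chain of Lemma~\ref{lem:chain} already gives a contradiction.

\begin{proposition}
\label{prop:closed}
The closed loop of reach $1$ and width $W=7q$ has $O(\alpha^2\log\alpha)$ vertices and no $(\alpha,2)$-tree cover.
\end{proposition}

\begin{proof}
The vertex count follows from \eqref{eq:rho}. Suppose that $T_1,T_2$ is a cover. By Corollary~\ref{cor:not-both}, we may assume that $T_1$ is not torn at $(v,1)$. Let $x_0,\ldots,x_N=x_0$ be the chain from Lemma~\ref{lem:chain}.

For grid vertices $x,y$ whose columns differ by at most $2q$, let $D(x,y)\in[-2q,2q]$ be the signed number of columns from $x$ to $y$. Then $D(y,x)=-D(x,y)$. Moreover, $D(x,y)+D(y,z)=D(x,z)$ whenever all three terms are defined, because the two sides are congruent modulo $W$ and differ by at most $6q<W$. Since the chain winds once,
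\begin{equation}
\label{eq:winding}
\sum_{k=1}^ND(x_{k-1},x_k)=\pm W.
\end{equation}

Let $P_k$ be the path from $x_{k-1}$ to $x_k$ in $T_2$. For each tree vertex $z$ on any of these paths, fix one witness $w(z)$, with $w(x_k)=x_k$ for all $k$. If $z$ lies on $P_k$, then $w(z)$ and $x_k$ both witness $z$. Their distance is thus at most a quarter of the larger of their depths, and their columns differ by at most $q$ by Lemma~\ref{lem:geometry}. So $D$ is defined on all pairs of witnesses chosen along $P_k$, and additivity gives
\[
D(x_{k-1},x_k)=\sum_{(z,z')\in P_k}D\big(w(z),w(z')\big),
\]
where the sum runs over the directed edges of $P_k$.

The concatenation of $P_1,\ldots,P_N$ is a closed walk in a tree, so it traverses each edge equally often in the two directions. The right-hand sides therefore sum to zero, contradicting \eqref{eq:winding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-edge}]
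Split the pole of the closed loop into two vertices joined by a sufficiently light edge, one adjacent to row $-H$ and the other to row $H$. Deleting that edge leaves a cylindrical grid with a cone over each end, which is planar. Take the largest $\alpha$ for which the graph has at most $n$ vertices, so that $\alpha=\Omega(\sqrt{n/\log n})$, and pad with a pendant path. By Proposition~\ref{prop:closed} and Lemma~\ref{lem:split}, the resulting graph has no $(\alpha/2,2)$-tree cover.
\end{proof}

\end{document}
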